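\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\p}{\varpi}
\newcommand{\U}{\mathrm{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{A short proof of the dimension formula of oldforms
for unramified $\U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider generic representations of the unramified group $\U(2,1)$
over a $p$-adic field.
Miyauchi showed that the Whittaker functional does not vanish on their
newforms, and computed the dimensions of their spaces of oldforms.
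We give a short proof of these results, and of the existence and
uniqueness of newforms, for all generic representations at once.
It uses neither parabolic induction nor zeta integrals,
and it is also valid for $p=2$.
\end{abstract}

\maketitle

\section*{Introduction}
The theory of local newforms singles out a line in a generic
representation of a $p$-adic group by means of a sequence of open compact
subgroups.
Its model is Casselman's theorem \cite{Casselman} for $\mathrm{GL}(2)$:
at the first level where fixed vectors occur they form a line,
the Whittaker functional is non-zero on this line,
and the dimension then grows by one at each level.
Analogues are due to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}
and Reeder \cite{Reeder} for $\mathrm{GL}(n)$,
and to Roberts and Schmidt \cite{RS} for $\mathrm{PGSp}(4)$.

Let $E/F$ be an unramified quadratic extension of non-archimedean local
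fields of characteristic zero.
Write $\ri$ for the ring of integers of $E$, $\mi$ for its maximal ideal,
and $x\mapsto\ol{x}$ for the conjugation of $E/F$. Put
\[
G=\{g\in \mathrm{GL}_3(E)\mid {}^t\ol{g}Jg=J\},\qquad
J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
Miyauchi \cite{M} introduced the open compact subgroups
\[
K_n=\begin{pmatrix}
\ri&\ri&\mi^{-n}\\
\mi^n&1+\mi^n&\ri\\
\mi^n&\mi^n&\ri
\end{pmatrix}\cap G,\qquad n\geq 0.
\]
For a smooth representation $(\pi,V)$ of $G$, let $V(n)$ be the space of
$K_n$-fixed vectors.
The least $n$ with $V(n)\neq\{0\}$ is the {\it conductor} $N_\pi$.
Vectors in $V(N_\pi)$ are {\it newforms}, and vectors in $V(n)$ with
$n>N_\pi$ are {\it oldforms}.
There are two level raising operators $\theta':V(n)\to V(n+1)$ and
$\eta:V(n)\to V(n+2)$, recalled in subsection~\ref{subsec:raising}.
We shall prove the following theorem, which is due to Miyauchi
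(\cite{M}, \cite{M3}) in odd residual characteristic.

\begin{thm}\label{thm:main}
Let $(\pi,V)$ be an irreducible generic representation of $G$.

(i) The space $V(n)$ is non-zero for some $n\geq 0$.

(ii) The space $V(N_\pi)$ is one-dimensional, and the Whittaker function
$W_v$ of a non-zero newform $v$ satisfies $W_v(1)\neq 0$.

(iii) For such $v$ and $n\geq N_\pi$, the vectors $\theta'^{\,i}\eta^jv$
with $i,j\geq0$ and $i+2j=n-N_\pi$ form a basis for $V(n)$. In particular,
\[
\dim V(n)=\left\lfloor\frac{n-N_\pi}{2}\right\rfloor+1.
\]
\end{thm}

The original proof takes two papers.
In \cite{M}, part (i) is deduced from Baruch's work \cite{Baruch} on zeta
integrals, multiplicity one is established, and the remaining assertions
are proved when $N_\pi$ exceeds both $1$ and the conductor of the central
character.
The other representations are treated in \cite{M3} by determining
$B\backslash G/K_n$ for a Borel subgroup $B$, going through Keys' list
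\cite{Keys} of reducible principal series, computing the newform of the
Steinberg representation, and applying the Casselman--Shalika formula
\cite{CS}.
A second proof of the dimension formula, valid for $\U(2n+1)$, comes from
the work of Atobe, Oi and Yasuda \cite{AOY} and Cheng \cite{Cheng}.
It rests on the endoscopic classification, the local Gan--Gross--Prasad
conjecture and the standard module conjecture.
Both approaches also give the value of $N_\pi$ (for non-supercuspidal
$\pi$ in \cite{M3}, and in terms of $\varepsilon$-factors in \cite{AOY}
and \cite{Cheng}). We do not address that question.

The only substantial result that we quote is the uniqueness of the
Whittaker functional. The proof has three steps.

Firstly, we look at vectors fixed by an Iwahori subgroup of
$\U(1,1)\subset G$.
One coset decomposition in $\U(1,1)$ gives both a vanishing criterion for
such vectors and the existence of newforms.

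Secondly, we show that $\theta'$ is injective on every generic
representation. This is the main new point.
If $\theta'v=0$, then $W_v$ vanishes on $BK_n$.
The same equation expresses $W_v(g)$ through values of $W_v$ at points
closer to $BK_n$, and by iterating it we find that $W_v$ vanishes on a
dense subset of $G$.
This argument replaces the case-by-case analysis of \cite{M3}.

Finally, we show that for $n>N_\pi$ the kernel of the Whittaker functional
on $V(n)$ is $\eta V(n-2)$.
For $n\geq2$ this is contained in \cite{M} Lemma 4.9, and we give a
condensed form of the argument there, which goes back to \cite{RS}.
The case $n=1$ is an additional short step, and it makes the
Casselman--Shalika formula unnecessary.
The theorem then follows in a few lines.
The observation that injectivity of $\theta'$ leads to $W_v(1)\neq0$ is
taken from \cite{M3} section 1.
No result of \cite{M} or \cite{M3} is assumed in the proof.

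\section{Preliminaries}
This section fixes the notation, proves two lemmas on $K_n$ and its
subgroups, and recalls the level raising operators.

\subsection{Notation}
Let $\p$ be a uniformizer of $F$ and $q$ the order of its residue field.
Since $E/F$ is unramified, the trace maps $\mi^m$ onto $\mi^m\cap F$ for
every integer $m$, and the norm maps $1+\mi^m$ onto $(1+\mi^m)\cap F$ for
$m\geq1$.
We put $\s^m=\{z\in\mi^m\mid z+\ol{z}=0\}$, so that $[\s^m:\s^{m+1}]=q$.

For $x,y\in E$ with $y+\ol{y}+x\ol{x}=0$, and for $a\in E^\times$, set
\[
u(x,y)=\begin{pmatrix}1&x&y\\0&1&-\ol{x}\\0&0&1\end{pmatrix},\quad
\hat u(x,y)=\begin{pmatrix}1&0&0\\x&1&0\\y&-\ol{x}&1\end{pmatrix},\quad
t(a)=\begin{pmatrix}a&0&0\\0&1&0\\0&0&\ol{a}^{-1}\end{pmatrix}.
\]
The elements $u(x,y)$ form a group $U$, and the $\hat u(x,y)$ form a group
$\hat U$.
The center of $U$ is $U_H=\{u(0,z)\}$, and $u(x,y)\mapsto x$ identifies
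$U/U_H$ with $E$.
The group of upper triangular elements of $G$ is $B=ZU\,t(E^\times)$, where
$Z$ consists of the scalars of norm one.
We put $Z_n=Z\cap K_n$, $\zeta=t(\p)$ and $t_n=\zeta^{-n}J\in K_n$.
Thus $t_n^2=1$ and $t_{n+1}=\zeta^{-1}t_n$.
For an integer $m$, the group
\[
U(m)=\{u(x,y)\mid x\in\mi^m,\ y\in\mi^{2m}\}=\zeta^mU(0)\zeta^{-m}
\]
maps onto $\mi^m\subset E$.

Fix a character $\psi_E$ of $E$ which is trivial on $\ri$ but not on
$\mi^{-1}$, and put $\psi(u(x,y))=\psi_E(x)$.
From now on, $(\pi,V)$ is an irreducible smooth representation of $G$ which
is {\it generic}, that is, $\mathrm{Hom}_U(\pi,\psi)\neq\{0\}$.
This space is one-dimensional by \cite{Shalika}, and we fix a generator $l$.
We write $gv$ for $\pi(g)v$, and set
\[
W_v(g)=l(gv),\qquad \varphi_v(a)=W_v(t(a)),\qquad \eta v=\zeta^{-1}v.
\]
By irreducibility, $W_v=0$ implies $v=0$. We have
\begin{equation}\label{eq:phi}
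\varphi_{u(x,y)v}(a)=\psi_E(ax)\varphi_v(a),\qquad
\varphi_{\eta v}(a)=\varphi_v(\p^{-1}a).
\end{equation}
Hence $\supp\varphi_v\subset\mi^{-m}$ if $v$ is fixed by $U(m)$.
Every vector is fixed by some $U(m)$, so for any constant $c\neq0$,
\begin{equation}\label{eq:shift}
\varphi_{\eta v}=c\,\varphi_v\quad\text{implies}\quad\varphi_v=0.
\end{equation}

For a compact subgroup $C$ of $G$, let $P_Cv$ be the average of $v$ over $C$.
For a subgroup $N$ of $U$, let $V(N)$ be the span of the vectors $uv-v$
with $u\in N$ and $v\in V$.
We shall use Jacquet's criterion (\cite{BZ} 2.33), which reads as follows.
Suppose that a group $N$ is the union of an increasing sequence of open
compact subgroups $N_k$, and let $\chi$ be a smooth character of $N$.
Then a vector $w$ in a smooth $N$-module has zero image in the
$\chi$-coinvariants if and only if $\int_{N_k}\chi(u)^{-1}uw\,du=0$ for all
large $k$.

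\subsection{Open compact subgroups}
Let $H\simeq\U(1,1)$ be the stabilizer of ${}^t(0,1,0)$ in $G$.
For $n\geq0$, put $R_n=K_n\cap H$ and $I_n=R_n\cap R_{n+1}$.
The group $I_n$ is an Iwahori subgroup of $H$, with Iwahori factorization
\begin{equation}\label{eq:iwahori}
I_n=u(0,\s^{-n})\;t(\ri^\times)\;\hat u(0,\s^{n+1}).
\end{equation}
We also note that $\zeta^{-1}R_n\zeta=R_{n+2}$ and
$t_{n+1}I_nt_{n+1}=I_{n+1}$.

Part (i) of the next lemma is \cite{M} Lemma 2.3.
We prove it by following the middle column of a matrix, as in
\cite{Cheng} section 2, where the method is credited to Tsai.

\begin{lem}\label{lem:gen}
(i) For $n\geq0$, the subgroups $R_n$ and $U(0)$ generate $K_n$.

(ii) Let $n\geq1$. Suppose that $k\in G$ satisfies the conditions defining
$K_n$, except that we only require $k_{22}\in1+\mi^{n-1}$.
Then $k\in Z_{n-1}K_n$.
\end{lem}
\begin{proof}
(i) Let $K'$ be the group generated by $R_n$ and $U(0)$.
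It contains $t_n$, the group $U\cap K_n=U(0)\,u(0,\s^{-n})$, and the group
$\hat U\cap K_n=t_n(U\cap K_n)t_n$.
Let ${}^t(a,b,c)$ be the middle column of $k\in K_n$, so that
$a\ol{c}+b\ol{b}+c\ol{a}=1$.
Multiplying $k$ on the left by an element of $K'$, we may assume that
$c\in\p^n\ri^\times$.
Indeed, if $c\in\mi^{n+1}$, then $b$ is a unit.
After multiplying by some $u(1,y)\in U(0)$ if necessary, $a$ is a unit,
and we then multiply by $t_n$.

Put $x=(1-\ol{b})/\ol{c}\in\ri$ and $y=(a-x)/c\in\mi^{-n}$.
The relation among $a,b,c$ gives $y+\ol{y}+x\ol{x}=0$.
Choose an element $\hat u(-\ol{c},y')$ of $K_n$.
Its middle column is ${}^t(0,1,c)$, so that of
$u(x,y)\hat u(-\ol{c},y')\in K'$ is ${}^t(a,b,c)$.
Hence $k\in K'R_n=K'$.

(ii) We have
$k_{22}\ol{k}_{22}=1-k_{12}\ol{k}_{32}-\ol{k}_{12}k_{32}\in1+\mi^n$.
Choose $d\in1+\mi^n$ with the same norm as $k_{22}$.
Then the scalar $\lambda=k_{22}/d$ lies in $Z_{n-1}$, and
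$\lambda^{-1}k\in K_n$.
\end{proof}

For a vector $w$ fixed by $I_n$, we put
\[
A_nw=\sum_{z\in\s^{-n-1}/\s^{-n}}u(0,z)w.
\]
By (\ref{eq:phi}), we have $\varphi_{A_nw}=q\varphi_w$.

\begin{lem}\label{lem:trace}
If $w$ is fixed by $I_n$, then $t_{n+1}w+A_nw$ is fixed by $R_{n+1}$.
\end{lem}
\begin{proof}
Let $k\in R_{n+1}$. If $k_{33}\in\mi$, then $k\in t_{n+1}I_n$.
Otherwise $z=k_{13}/k_{33}$ lies in $\s^{-n-1}$, and $k\in u(0,z)I_n$.
The $q+1$ cosets so obtained are distinct.
So the vector in question is the sum of $kw$ over $k\in R_{n+1}/I_n$.
\end{proof}

\subsection{Level raising operators}\label{subsec:raising}
For $v\in V(n)$, we define
\[
\theta'v=\eta v+A_nv.
\]
(This is the form in which \cite{M} Proposition 3.3 writes the operator
$\theta'$ of \cite{M} and \cite{M3}.)
Both $\eta v$ and $A_nv$ are fixed by $U(0)$.
The vector $\eta v$ is fixed by $R_{n+2}$.
Since $\eta v=t_{n+1}v$, Lemma~\ref{lem:trace} shows that $\theta'v$ is
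fixed by $R_{n+1}$.
Thus Lemma~\ref{lem:gen} (i) gives $\eta v\in V(n+2)$ and
$\theta'v\in V(n+1)$.
The two operators commute because $\eta A_n=A_{n+2}\eta$.
For $v\in V(n)$, the function $\varphi_v$ is $\ri^\times$-invariant and
supported in $\ri$. Therefore
\begin{equation}\label{eq:l}
l(\eta v)=0,\qquad l(\theta'v)=q\,l(v),\qquad v\in V(n).
\end{equation}

\section{Iwahori-fixed vectors}
Here we draw two consequences from Lemma~\ref{lem:trace}.
The first combines the Bernstein--Zelevinsky theory of the mirabolic
subgroup, as used in \cite{Baruch} and \cite{M}, with the injectivity of the
Jacquet projection on Iwahori-fixed vectors (\cite{Borel} Lemma 4.7).
Both are easy in our situation, so we include the proofs.

\begin{prop}\label{prop:vanish}
Suppose that $w\in V(U)$ is fixed by $I_n$ and satisfies $\varphi_w=0$.
Then $w=0$.
\end{prop}
\begin{proof}
We first show that the image $w'$ of $w$ in the smooth $E$-module
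$V/V(U_H)$ is zero.
Every smooth character of $E$ has the form $x\mapsto\psi_E(ax)$ with
$a\in E$, and $w'$ has zero image in the coinvariants for each of them.
For $a=0$, this is the assumption $w\in V(U)$.
For $a\neq0$, the dual of the coinvariants is spanned by
$v\mapsto\varphi_v(a)$, by the uniqueness of $l$, and $\varphi_w(a)=0$.
Suppose that $w'\neq0$.
Then we can choose successively characters $\chi_k$ of $\mi^{-k}$, $k\geq0$,
each extending the previous one, such that the $\chi_k$-isotypic component
of $w'$ is non-zero.
They define a character of $E$ for which Jacquet's criterion gives a
contradiction. So $w\in V(U_H)$.

Next, we claim that $A_m$ maps $I_m$-fixed vectors injectively to
$I_{m+1}$-fixed vectors.
Let $v$ be fixed by $I_m$.
Both $t_{m+1}v$ and $t_{m+1}v+A_mv$ are fixed by $I_{m+1}$, and hence so is
$A_mv$.
If $A_mv=0$, then $t_{m+1}v$ is fixed by $R_{m+1}$.
Since $t_{m+1}\in R_{m+1}$, so is $v$, whence $qv=A_mv=0$.
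This proves the claim.

As $w\in V(U_H)$, Jacquet's criterion gives $A_m\cdots A_{n+1}A_nw=0$ for
large $m$. By the claim, $w=0$.
\end{proof}

\begin{prop}\label{prop:exist}
We have $V(n)\neq\{0\}$ for some $n\geq0$.
\end{prop}
\begin{proof}
Take $w_0$ with $l(w_0)\neq0$, and put
$w_1=\int_{U(-k)}\psi(u)^{-1}uw_0\,du$ with $k$ large.
By (\ref{eq:phi}), $\varphi_{w_1}$ is a non-zero multiple of the
characteristic function of $1+\mi^k$.
Choose $m\geq1$ such that $\hat u(0,\s^{m+1})$ fixes $w_1$, and put
$w=P_{I_m}w_1$.
By (\ref{eq:iwahori}), $l(w)$ is the average of $\varphi_{w_1}$ over
$\ri^\times$, so $\varphi_w\neq0$.

Apply Lemma~\ref{lem:trace} to $t_mw$, which is fixed by $I_{m-1}$, and to
$w$. We see that
\[
v_1=w+A_{m-1}t_mw\quad\text{and}\quad v_2=\eta t_mw+A_mw
\]
are fixed by $R_m$ and $R_{m+1}$ respectively.
They are not both zero, because
$\varphi_{\eta v_1}-q\varphi_{v_2}=\varphi_{\eta w}-q^2\varphi_w$ is non-zero
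by (\ref{eq:shift}).
So some $R_r$ fixes a vector $v\neq0$.
Choose $j\geq0$ such that $U(j)$ fixes $v$.
Then $\eta^jv$ is fixed by $R_{r+2j}$ and $U(0)$, so it lies in $V(r+2j)$
by Lemma~\ref{lem:gen} (i).
\end{proof}

Thus $N_\pi$ is defined.
Since $Z$ acts on $V$ by a character, $Z_m$ acts trivially for all
$m\geq N_\pi$.

\section{Injectivity of $\theta'$}
The next proposition fails for certain non-generic representations
(see \cite{M3} section 3).
Genericity enters through the fact that $W_v$ determines $v$.

\begin{prop}\label{prop:inj}
For every $n\geq0$, the operator $\theta':V(n)\to V(n+1)$ is injective.
\end{prop}
\begin{proof}
Let $v\in V(n)$ satisfy $\theta'v=0$.
Then $\varphi_{\eta v}=-q\varphi_v$, so $\varphi_v=0$ by (\ref{eq:shift}).
Hence $W_v$ vanishes on $BK_n$.

Multiplying the equation $\theta'v=0$ by $\zeta$, we get
\[
v=-\sum_{z\in\s^{1-n}/\s^{2-n}}u(0,z)\,\zeta v.
\]
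The compact group $C=u(0,\s^{1-n})$ satisfies $\zeta C\zeta^{-1}\subset C$.
So iteration shows that, for every $k\geq1$, the vector $v$ is a linear
combination of the vectors $c\,\zeta^kv$ with $c\in C$.

Fix $g\in G$ with $g_{32}\neq0$.
We claim that $gC\zeta^k\subset BK_n$ for large $k$.
Let $h\in gC$. Then $h_{32}=g_{32}\neq0$, and the equation
$hJ\,{}^t\ol{h}=J$ gives
\[
h_{31}\ol{h}_{33}+h_{32}\ol{h}_{32}+h_{33}\ol{h}_{31}=0.
\]
So $h_{33}\neq0$, and $h\in B\,\hat u(x,y)$ with
$x=-\ol{h}_{32}/\ol{h}_{33}$ and $y=h_{31}/h_{33}$.
It follows that
\[
h\zeta^k\in B\,\hat u(\p^kx,\p^{2k}y).
\]
Since $gC$ is compact, $x$ and $y$ are bounded independently of $h$.
This proves the claim.

Now $W_v(g)$ is a linear combination of values of $W_v$ on $gC\zeta^k$, so
$W_v(g)=0$.
The elements $g$ with $g_{32}\neq0$ are dense in $G$, and $W_v$ is locally
constant. Therefore $W_v=0$, and hence $v=0$.
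\end{proof}

\section{Test vectors and oldforms}
It remains to determine the kernel of $l$ on $V(n)$.
We put $V(-1)=\{0\}$.

\begin{prop}\label{prop:eta}
Let $n>N_\pi$. If $v\in V(n)$ satisfies $l(v)=0$, then $v\in\eta V(n-2)$.
\end{prop}
\begin{proof}
Note that $Z_{n-1}K_n$ fixes $v$, because $n-1\geq N_\pi$.

(I) Suppose that $n\geq2$. Put $v'=P_{U(-1)}v$.
The function $\varphi_v$ is supported in $\mi$, so (\ref{eq:phi}) gives
$\varphi_{v-v'}=0$. Clearly $v-v'\in V(U)$.

We check that $I_n$ fixes $v'$, using (\ref{eq:iwahori}).
The groups $u(0,\s^{-n})$ and $t(\ri^\times)$ fix $v$ and normalize $U(-1)$,
so they fix $v'$.
For $z\in\s^{n+1}$ and $u=u(x,y)\in U(-1)$, we have
\[
u^{-1}\hat u(0,z)u
=1+z\begin{pmatrix}\ol{y}\\ \ol{x}\\1\end{pmatrix}
\begin{pmatrix}1&x&y\end{pmatrix}
\in 1+\begin{pmatrix}
\mi^{n-1}&\mi^{n-2}&\mi^{n-3}\\
\mi^{n}&\mi^{n-1}&\mi^{n-2}\\
\mi^{n+1}&\mi^{n}&\mi^{n-1}
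\end{pmatrix}.
\]
Since $n\geq2$, this element lies in $Z_{n-1}K_n$ by
Lemma~\ref{lem:gen} (ii).
So $\hat u(0,z)$ fixes every $uv$, and hence fixes $v'$.

Proposition~\ref{prop:vanish} now gives $v=v'$.
Thus $\zeta v$ is fixed by $U(0)$ and $R_{n-2}$, and
Lemma~\ref{lem:gen} (i) shows that $\zeta v\in V(n-2)$.

(II) Suppose that $n=1$. We must show that $v=0$. Put $P=P_{U(0)}$.
By (\ref{eq:l}), we can apply (I) to $\theta'v\in V(2)$.
So $V(0)$ contains
$\zeta\theta'v=v+\sum_{z\in\s^0/\s^1}u(0,z)\zeta v$.
Applying $P$, we obtain
\[
v+qP\zeta v\in V(0).
\]
On the other hand, let $\mathcal{I}$ be the group of elements of $K_0$ which
are upper triangular modulo $\mi$.
It lies in $ZK_1$ by Lemma~\ref{lem:gen} (ii), so it fixes $v$.
By the Bruhat decomposition over the residue field, $K_0$ is the disjoint
union of $\mathcal{I}$ and $U(0)t_0\mathcal{I}$, and the latter consists of
$q^3$ cosets of $\mathcal{I}$.
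We have $t_0v=\zeta t_1v=\zeta v$.
Summing $kv$ over $k\in K_0/\mathcal{I}$, we therefore obtain
\[
v+q^3P\zeta v\in V(0).
\]
The two relations imply $v\in V(0)$, and then $\zeta v=t_0v=v$.
By the Cartan decomposition $G=\bigcup_kK_0\zeta^kK_0$, the vector $v$ is
fixed by $G$.
The trivial representation is not generic, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:exist}.

Let $v\in V(N_\pi)$ satisfy $l(v)=0$.
Then $l(\theta'v)=0$ by (\ref{eq:l}), so Proposition~\ref{prop:eta} gives
$\theta'v\in\eta V(N_\pi-1)=\{0\}$.
By Proposition~\ref{prop:inj}, we get $v=0$.
Thus the linear form $v\mapsto l(v)=W_v(1)$ is injective on $V(N_\pi)$,
which proves (ii).

Let $v$ be a non-zero newform, and let $n>N_\pi$.
By (\ref{eq:l}) and Proposition~\ref{prop:eta}, the kernel of $l$ on $V(n)$
is $\eta V(n-2)$, and $l(\theta'^{\,n-N_\pi}v)=q^{n-N_\pi}l(v)\neq0$. Hence
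\[
V(n)=\C\,\theta'^{\,n-N_\pi}v\;\oplus\;\eta V(n-2).
\]
Since $\eta$ is injective and commutes with $\theta'$, part (iii) follows by
induction on $n$, starting from $V(N_\pi-1)=\{0\}$ and $V(N_\pi)=\C v$.
\end{proof}

\end{document}
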